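\documentclass[11pt,a4paper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\setenumerate[1]{label={(\alph{enumi})}}

\newcommand{\ADV}{\textit{ADV}}
\newcommand{\cost}{\textit{cost}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of the $2^k-1$ Bound\\ for the Online $k$-Taxi Problem on HSTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the hard $k$-taxi problem, an online algorithm dispatches $k$ taxis to passengers in a metric space and pays only for driving empty. Coester and Koutsoupias showed that on hierarchically separated trees (HSTs), a memoryless randomized algorithm achieves competitive ratio $2^k-1$ against adaptive online adversaries. They also showed that this ratio is optimal, both for arbitrary algorithms against such adversaries and for memoryless algorithms against oblivious ones.

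We give a short, self-contained proof of all three statements. For the upper bound, we send the $i$th closest taxi with probability proportional to $2^{-i}$ divided by its distance; the analysis is one geometric sum. Both lower bounds come from a single construction, in which $2^k-1$ adversaries together pay little more than the algorithm does alone.
\end{abstract}

\section{Introduction}

The $k$-taxi problem \cite{FRR90} asks how to assign $k$ taxis in a metric space to passengers who arrive one at a time. A request $(s,t)$ must be answered at once by choosing a taxi, which drives to the start $s$ and then takes the passenger to the destination $t$. We study the \emph{hard} version, in which the drive to $s$ is charged and the ride from $s$ to $t$ is free. If $s=t$ in every request, this is the $k$-server problem \cite{MMS90}.

Free rides let an adversary rearrange the algorithm's taxis, and this makes the competitive ratio exponential in $k$. On HSTs the ratio is known exactly, by the main theorem of Coester and Koutsoupias \cite{CK19}. The purpose of this paper is to give a simpler proof of that theorem.

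\subsection{Previous results and related work}

The proof in \cite{CK19} has three separate parts. The upper bound is attained by the algorithm \textsc{Flow}, which treats the tree as an electrical network and is analyzed by several inductions over subnetworks. The lower bound against adaptive adversaries is an induction on $k$ with phases and stopping times. The lower bound for memoryless algorithms is another, longer induction, which estimates limiting probabilities of crossing the root and builds different request sequences depending on their size. We know of no other proof of these two lower bounds on HSTs.

Buchbinder, Coester and Naor \cite{BCN23} proved by time-reversed dual fitting that Double Coverage is also $(2^k-1)$-competitive on HSTs, and Lalani \cite{Lal26} recently gave a potential function proof. Double Coverage is deterministic, but it needs memory to run on the leaves of a tree, because its taxis stop at interior points.

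On general metrics, Coester, Huang and Poon \cite{CHP26} obtained a ratio of $9^{k-1}$ against adaptive online adversaries. Their algorithm is the closest relative of ours. It modifies the \textsc{Harmonic} $k$-server algorithm \cite{RS94,BG00} by giving the taxis geometrically increasing weights along a ranking that is kept in memory. They also show that no lazy memoryless algorithm is competitive on the line, even for $k=2$.

\subsection{Our results}

We give a new proof of the following theorem.

\begin{theorem}[Coester and Koutsoupias \cite{CK19}]\label{thm:main}
For every $k\ge1$, the following hold for the hard $k$-taxi problem on HSTs.
\begin{enumerate}
\item Some memoryless randomized algorithm is $(2^k-1)$-competitive against adaptive online adversaries.\label{it:upper}
\item No randomized algorithm has competitive ratio below $2^k-1$ against adaptive online adversaries.\label{it:adaptive}
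\item No memoryless randomized algorithm has competitive ratio below $2^k-1$ against oblivious adversaries.\label{it:oblivious}
\end{enumerate}
\end{theorem}

For \ref{it:upper}, we keep the matching potential of \cite{CK19} but replace \textsc{Flow}. As in \cite{CHP26}, we use \textsc{Harmonic} with geometric weights. However, we rank the taxis by their distance to the current request and favor the near ones. This needs no memory, and the analysis never looks at the tree.

For \ref{it:adaptive}, we use the binary HST of \cite{CK19} and the classical method of averaging over several adversaries \cite{MMS90}. The new ingredient is to restore the same geometric picture after every move of the algorithm. The induction then reduces to the identity $1+2+\dots+2^{i-2}=2^{i-1}-1$.

For \ref{it:oblivious}, we show that a memoryless algorithm that is competitive against oblivious adversaries is equally competitive against the adversaries of \ref{it:adaptive}. Here we borrow from \cite{CK19} the device of comparing the algorithm with $k+1$ taxis that travel for free. The underlying idea, that an oblivious adversary can imitate an adaptive one by issuing requests that are harmless when it has guessed wrong, is familiar from memoryless paging and server algorithms \cite{RS94,CDRS93}.

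\subsection{Preliminaries}

A \emph{configuration} is the multiset of the $k$ taxi locations. The algorithm and the adversary start in the same configuration. An algorithm $A$ is \emph{$\rho$-competitive} if
\[
E(\cost_A)\le\rho\, E(\cost_\ADV)+c
\]
for every adversary $\ADV$ of the type considered, where $c$ does not depend on the requests. An \emph{oblivious} adversary fixes the requests in advance and serves them optimally. An \emph{adaptive online} adversary chooses each request, and its own way of serving it, knowing only the algorithm's answers to earlier requests \cite{BBKTW94}. An algorithm is \emph{memoryless} if the distribution of its answer is determined by its current configuration and the current request.

Algorithms are \emph{lazy}: they move only the serving taxi, and they use a taxi that is already at the start of the request whenever there is one. When memory is allowed, this is no restriction, since by the triangle inequality any other move can be postponed at no extra cost. For the same reason we may let adversaries move taxis between requests. For memoryless algorithms, laziness is part of the model, as it is in the proof of \ref{it:oblivious} in \cite[Section~2.3]{CK19}; without it, taxi positions could serve as memory (cf.\ \cite{CHP26}).

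\paragraph{HSTs \cite{Bar96}.}
An \emph{$\alpha$-HST}, for $\alpha>1$, is a rooted tree with all leaves at the same depth and with positive node weights that drop by a factor $\alpha$ from parent to child. Its points are the leaves, and two distinct leaves are at distance equal to the weight of their least common ancestor. This distance is an \emph{ultrametric}: $d(x,y)\le\max\{d(x,z),d(z,y)\}$ for all $x,y,z$.

\subsection{Organization}

The three parts of Theorem~\ref{thm:main} are proved in Subsections~\ref{sec:upper}, \ref{sec:adaptive} and \ref{sec:memoryless}, respectively. No result from the literature is used.

\section{The hard \texorpdfstring{$k$}{k}-taxi problem on HSTs}

\subsection{An optimally competitive algorithm}\label{sec:upper}

The algorithm \textsc{SortedHarmonic} serves a request $(s,t)$ as follows. If it has a taxi at $s$, it uses that taxi. Otherwise, it numbers the taxi locations $x_1,\dots,x_k$ so that the distances $d_i=d(x_i,s)$ satisfy $d_1\le\dots\le d_k$, breaking ties by a fixed order of the points. It then sends taxi $i$ with probability
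\[
p_i=\lambda\,\frac{2^{k-i}}{d_i},
\]
where $\lambda>0$ is chosen so that the probabilities sum to $1$. This algorithm is memoryless, so the next theorem gives Theorem~\ref{thm:main}\ref{it:upper}.

\begin{theorem}\label{thm:upper}
On every ultrametric, \textsc{SortedHarmonic} is $(2^k-1)$-competitive against adaptive online adversaries.
\end{theorem}

\begin{proof}
Let $M$ be the cost of a minimum perfect matching between the taxis of the algorithm and those of the adversary. We use the potential $(2^k-1)M$, which is nonnegative and initially $0$. Split a request $(s,t)$ into three steps: the adversary moves a taxi to $s$, the algorithm moves a taxi to $s$, and both of these taxis go to $t$. The first step increases $M$ by at most the adversary's cost. The third does not increase $M$, because by the triangle inequality some minimum matching pairs the two taxis at $s$. It remains to show that the second step satisfies
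\begin{equation}\label{eq:goal}
E(\cost)+(2^k-1)E(\Delta M)\le0.
\end{equation}

This is trivial if the algorithm already has a taxi at $s$. Otherwise,
\[
E(\cost)=\sum_{i=1}^k p_id_i=(2^k-1)\lambda.
\]
Fix a minimum matching, and let taxi $j$ be the partner of the adversary's taxi at $s$. If the algorithm sends taxi $j$, then $\Delta M\le-d_j$. If it sends taxi $i\ne j$, we exchange the partners of $i$ and $j$. Writing $y$ for the location of the old partner of $i$, we get
\[
\Delta M\le d(x_j,y)-d(x_i,y)-d_j\le d(x_i,x_j)-d_j\le\max\{d_i,d_j\}-d_j.
\]
The right side is $0$ for $i<j$ and at most $d_i$ for $i>j$. Hence
\[
E(\Delta M)\le-p_jd_j+\sum_{i>j}p_id_i=\lambda\Bigl(-2^{k-j}+\sum_{i>j}2^{k-i}\Bigr)=-\lambda,
\]
which proves \eqref{eq:goal}.
\end{proof}

\subsection{Lower bound against adaptive adversaries}\label{sec:adaptive}

Let $B$ be the complete binary $\alpha$-HST of depth $k$ in which nodes of height $i$ have weight $\alpha^i$, and let
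\[
\rho_\alpha=\frac{2^k-1}{1+2^k/\alpha}.
\]
Since $\rho_\alpha\to2^k-1$ as $\alpha\to\infty$, the next theorem gives Theorem~\ref{thm:main}\ref{it:adaptive}.

\begin{theorem}\label{thm:adaptive}
If an algorithm $A$ is $\rho$-competitive on $B$ against adaptive online adversaries, then $\rho\ge\rho_\alpha$.
\end{theorem}

\paragraph{The requests.}
A \emph{ladder} is a tuple $x=(x_0,\dots,x_k)$ of leaves with $d(x_0,x_i)=\alpha^i$ for $1\le i\le k$. Then $d(x_l,x_i)=\alpha^i$ whenever $l<i$. For $1\le i\le k$, an \emph{$i$-successor} of $x$ is a ladder $x'$ with
\[
x'_0=x_i\qquad\text{and}\qquad x'_l=x_l\quad\text{for all }l>i.
\]
Such ladders exist: for $1\le l\le i$, we may take any leaf at distance $\alpha^l$ from $x_i$ as $x'_l$. In particular, the possible values of $x'_i$ are exactly the leaves of the subtree of height $i-1$ that contains $x_0,\dots,x_{i-1}$.

The requests come in \emph{rounds}. At the beginning of a round there is a current ladder $x$, and $A$ occupies $x_1,\dots,x_k$. For the first round, this is arranged by $k$ free rides from the initial configuration. A round has two steps.
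\begin{enumerate}[label=\arabic*.]
\item Request $(x_0,x_0)$. The algorithm sends its taxi from some $x_i$ and pays $\alpha^i$.
\item Choose an $i$-successor $x'$. Request $(x_0,x'_i)$, and then $(x_l,x'_l)$ for $l=1,\dots,i-1$.
\end{enumerate}
The second step is free for $A$ and leaves it at $x'_1,\dots,x'_k$, so the next round can begin with the ladder $x'$. Any rule for choosing the successor will do for now; we use this freedom in Subsection~\ref{sec:memoryless}.

\paragraph{The adversaries.}
An adversary has \emph{level} $j\in\{1,\dots,k\}$ if it occupies all points of the current ladder except $x_j$. Such an adversary serves the first step for free. Its behavior in the second step depends on how $j$ compares with $i$.
\begin{enumerate}[label=(\roman*)]
\item If $j>i$, it serves the requests for free and still has level $j$.\label{case:above}
\item If $j<i$, it serves $(x_0,x'_i)$ and then moves that taxi from $x'_i$ to $x_j$, paying at most $\alpha^{i-1}$. The remaining requests are now free, and it ends at level $i$.\label{case:below}
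\item If $j=i$, it is in the same configuration as $A$ and reaches $x'_1,\dots,x'_k$ for free. It can then assume any level $j'$ by moving a taxi from $x'_{j'}$ to $x'_0$, paying $\alpha^{j'}$.\label{case:equal}
\end{enumerate}
We run a \emph{team} of $2^k-1$ adversaries, of which $2^{j-1}$ have level $j$ for each $j$. Setting this up before the first round costs each member at most $\alpha^k$. In a round, the $2^{i-1}-1$ members below level $i$ rise to level $i$. Of the $2^{i-1}$ members that had level $i$, one chooses level $i$ again, and the other $2^{i-1}-1$ refill the levels $1,\dots,i-1$. Thus every level keeps its size.

\begin{lemma}\label{lem:team}
Fix any rule for choosing successors. Suppose there is a constant $c$ such that $E(\cost_A)\le\rho\,E(\cost_\ADV)+c$ holds for every member $\ADV$ of the team after every number of rounds. Then $\rho\ge\rho_\alpha$.
\end{lemma}

\begin{proof}
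In a round in which $A$ pays $\alpha^i$, one member pays $\alpha^i$ and every other member pays at most $\alpha^{i-1}$. So the whole team pays at most $1+2^k/\alpha$ times as much as $A$. Summing the assumed inequality over the team gives
\[
(2^k-1)E(\cost_A)\le\rho\,(1+2^k/\alpha)\,E(\cost_A)+O(1),
\]
where the last term does not depend on the number $n$ of rounds. Since $\cost_A\ge n$, the claim follows as $n\to\infty$.
\end{proof}

Every member of the team is an adaptive online adversary, so Lemma~\ref{lem:team} proves Theorem~\ref{thm:adaptive}.

\subsection{Lower bound for memoryless algorithms}\label{sec:memoryless}

Letting $\alpha\to\infty$ in the next theorem gives Theorem~\ref{thm:main}\ref{it:oblivious}.

\begin{theorem}\label{thm:memoryless}
If a memoryless algorithm $A$ is $\rho$-competitive on $B$ against oblivious adversaries, then $\rho\ge\rho_\alpha$.
\end{theorem}

Fix such an algorithm $A$. We will verify the hypothesis of Lemma~\ref{lem:team} with a potential that measures how much cost fixed request sequences can extract from $A$.

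Place $k+1$ \emph{tokens} on leaves, not necessarily distinct. Suppose that the configuration of $A$ is the multiset of token locations with one element removed, and call this element the \emph{hole}. This situation persists under any request $(s,t)$ that \emph{carries} a token, that is, we move a token from $s$ to $t$ along with the request. Indeed, if $A$ has a taxi at $s$, then it uses that taxi and the hole is unchanged. Otherwise the hole is $s$, and the point from which $A$ sends a taxi becomes the new hole.

Let $Y=(y_1,\dots,y_m)$ be a list of $m\le k$ distinct leaves, and let $h\notin Y$ be a leaf. In \emph{position} $(Y,h)$, there is one \emph{pinned} token at each point of $Y$, the other $k+1-m$ tokens are \emph{mobile} and lie at $h$, and the hole is $h$. A fixed, finite request sequence is \emph{admissible} for $(Y,h)$ if each of its requests carries a mobile token. During such a sequence,
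\begin{equation}\label{eq:stay}
\text{once the hole is in $Y$, it stays where it is,}
\end{equation}
because $A$ then has a taxi for every mobile token.

We define a \emph{value} $V(Y,h)\in[0,\infty]$ by recursion on $m$. It is $0$ if $Y$ is empty. Otherwise,
\begin{equation}\label{eq:value}
V(Y,h)=\sup_{\sigma\text{ admissible}}E\bigl(\cost_A(\sigma)+b_Y(h_\sigma)\bigr),
\end{equation}
where $A$ starts in position $(Y,h)$, $h_\sigma$ is the hole after $\sigma$, and the \emph{bonus} $b_Y$ is given by
\[
b_Y(y_l)=V\bigl((y_1,\dots,y_{l-1}),y_l\bigr),\qquad b_Y(y)=0\quad\text{for }y\notin Y.
\]
The bonus is the value of continuing from the point where the hole got stuck. An oblivious adversary does not know this point, but by \eqref{eq:stay} it can try $y_m,y_{m-1},\dots$ in turn, and a wrong guess does no harm. This is the idea behind part \ref{it:prefix} of the following lemma.

\begin{lemma}\label{lem:value}
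Let $(Y,h)$ be a position with $Y$ nonempty.
\begin{enumerate}
\item $V(Y,h)\le V(Z,h)$ for every nonempty prefix $Z$ of $Y$.\label{it:prefix}
\item $V(Y,h)\le\rho\,d(h,y_1)$.\label{it:bound}
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{it:prefix}, we may assume that $Y$ is $Z$ followed by a single point $y$. Let $\sigma$ be admissible for $(Y,h)$ and $\tau$ for $(Z,y)$. From position $(Z,h)$, request $(h,y)$, which is free and leads to position $(Y,h)$. Then play $\sigma$, carry all mobile tokens to $y$, and play $\tau$. The whole sequence is admissible for $(Z,h)$.

If $h_\sigma\in Z$, then by \eqref{eq:stay} the hole stays there and earns the bonus $b_Z(h_\sigma)=b_Y(h_\sigma)$. If $h_\sigma=y$, then $\tau$ begins in position $(Z,y)$. As $A$ is memoryless, a suitable choice of $\tau$ makes the expected remaining cost plus bonus approach $V(Z,y)=b_Y(y)$. If $h_\sigma\notin Y$, the remaining cost plus bonus is at least $0=b_Y(h_\sigma)$. Hence $V(Z,h)\ge E(\cost_A(\sigma)+b_Y(h_\sigma))$ for every $\sigma$, as claimed.

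For \ref{it:bound}, by \ref{it:prefix} we may assume that $Y=(z)$, so that all bonuses are $0$. Let $\sigma$ be admissible for $(Y,h)$. Bring all $k$ taxis to $h$ by free rides, and consider the following block of requests: first $(h,z)$, which leads to position $(Y,h)$; then $\sigma$; then $k$ requests that carry the mobile tokens to $z$; and finally $k$ requests $(z,h)$. Before the last $k$ requests, all tokens are at $z$, and therefore so are all taxis of $A$. Thus $A$ ends the block with all taxis at $h$ again.

An offline algorithm can do the same at cost $d(h,z)$: after the first request it drives back from $z$ to $h$, and from then on it follows the mobile tokens. Since $A$ is memoryless and $\rho$-competitive, repeating the block $n$ times gives $n\,E(\cost_A(\sigma))\le\rho\,n\,d(h,z)+O(1)$. Now let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:memoryless}]
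For a ladder $x$ and a level $j$, let $Y_j(x)$ be the list $(x_k,\dots,x_1)$ with $x_j$ moved to the front. Define
\[
\Phi(x,j)=V(Y_j(x),x_0).
\]
By Lemma~\ref{lem:value}\ref{it:bound}, we have $0\le\Phi(x,j)\le\rho\alpha^j$. We play the rounds of Subsection~\ref{sec:adaptive}, always choosing an $i$-successor $x'$ that minimizes $\Phi(x',i)$.

Consider a round with ladder $x$ and a team member $\ADV$ whose level changes from $j$ to $j'$. Write $b$ for the bonus function of $Y_j(x)$. The first step of the round is an admissible sequence for $(Y_j(x),x_0)$, and it moves the hole to $x_i$. So by \eqref{eq:value},
\begin{equation}\label{eq:step}
\Phi(x,j)\ge E\bigl(\alpha^i+b(x_i)\bigr),
\end{equation}
where the expectation is over the algorithm's choice of $i$. We claim that for every outcome $i$,
\begin{equation}\label{eq:cases}
\Phi(x',j')\le b(x_i)+\rho\cdot(\text{cost of $\ADV$ in this round}).
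\end{equation}
Recall that $b(x_i)=V(Z,x_i)$, where $Z$ is the part of $Y_j(x)$ before $x_i$, and that every $i$-successor begins with $x_i$. We go through the three cases of Subsection~\ref{sec:adaptive}.
\begin{enumerate}[label=(\roman*)]
\item If $j>i$, then $j'=j$, and $Z$ is $(x_k,\dots,x_{i+1})$ with $x_j$ moved to the front. This is a prefix of $Y_j(x')$, so Lemma~\ref{lem:value}\ref{it:prefix} gives $\Phi(x',j)\le b(x_i)$.
\item If $j<i$, then $j'=i$ and $Z=(x_j,x_k,\dots,x_{i+1})$. There is an $i$-successor $x''$ with $x''_i=x_j$, and $Z$ is a prefix of $Y_i(x'')$. The choice of $x'$ and Lemma~\ref{lem:value}\ref{it:prefix} give $\Phi(x',i)\le\Phi(x'',i)\le b(x_i)$.
\item If $j=i$, then $\ADV$ pays $\alpha^{j'}$, and $\Phi(x',j')\le\rho\alpha^{j'}$.
\end{enumerate}
This proves \eqref{eq:cases}. Together with \eqref{eq:step}, it shows that in each round, the expected cost of $A$ plus the expected change of $\Phi$ is at most $\rho$ times the expected cost of $\ADV$. Summing over the rounds gives $E(\cost_A)\le\rho\,E(\cost_\ADV)+\rho\alpha^k$, and Lemma~\ref{lem:team} yields $\rho\ge\rho_\alpha$.
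\end{proof}

\section{Conclusion and open problems}

The number $2^k-1$ arises in both directions as a sum of powers of two. In the upper bound, each taxi's share of the expected cost just exceeds the shares of all farther taxis together. In the lower bounds, each level holds one more adversary than all lower levels together.

Like those of \cite{CK19}, our lower bounds reach $2^k-1$ only as $\alpha\to\infty$, and we do not determine the optimal ratio on $B$ for fixed $\alpha$. It would also be interesting to know whether Theorem~\ref{thm:main}\ref{it:oblivious} extends beyond the lazy model, to algorithms that may store information by moving idle taxis.

\end{document}
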